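# On poles of partial $L$-functions for $\widetilde{\mathrm{Sp}}_{2k}\times \mathrm{GL}_m$

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we give a short proof of the main theorem of Ginzburg, Rallis and Soudry [G-R-S1, Theorem A], in a stronger form.

Let $F$ be a number field, $\mathbb A$ its ring of adeles, and $\psi$ a nontrivial character of $F\backslash\mathbb A$. Let $\sigma$ be an irreducible, genuine, cuspidal representation of the metaplectic group $\widetilde{\mathrm{Sp}}_{2k}(\mathbb A)$, $k\ge1$. Let $\tau$ be an irreducible, unitary, cuspidal representation of $\mathrm{GL}_m(\mathbb A)$. Let $S$ be any finite set of places, containing the archimedean and dyadic ones, outside which $\sigma,\tau,\psi$ are unramified. For $\nu\notin S$, write $c(\tau_\nu)$ for the multiset of the $m$ Satake parameters of $\tau_\nu$, and $c(\sigma_\nu)$ for that of the $2k$ Satake parameters of $\sigma_\nu$ relative to $\psi_\nu$. Put

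$$L^S_\psi(\sigma\otimes\tau,s)=\prod_{\nu\notin S}\ \prod_{a\in c(\sigma_\nu),\ b\in c(\tau_\nu)}(1-ab\,q_\nu^{-s})^{-1}. \tag{0.1}$$

THEOREM A. *If $m>2k$, then $L^S_\psi(\sigma\otimes\tau,s)$ is holomorphic at every point with $\mathrm{Re}(s)\ge1$.*

The theorem of [G-R-S1] is the case $m=2n$, $s=1$. There $\sigma$ is generic, $\tau$ is self-dual (hence unitary), $L^S(\tau,\Lambda^2,s)$ has a pole at $s=1$, and $L^S(\tau,st,1/2)\ne0$. We need none of these four hypotheses.

The original proof has three parts:

- the Shimura-type integrals of [G-R-S2], which relate the $L$-function to Fourier–Jacobi coefficients of a residual representation of $\mathrm{Sp}_{4n}(\mathbb A)$;
- the computation, by truncation, of an $\mathrm{Sp}_{2n}\times\mathrm{Sp}_{2n}$-period of that representation;
- a double coset analysis, which shows that this period excludes those coefficients.

Later treatments ([G-R-S3]; see also [J-L]) replace the period by a study of the Jacquet modules of one unramified component, but the passage to the $L$-function still requires the integrals. Another route goes through functorial transfer to $\mathrm{GL}_{2k}$. It rests on the theta correspondence together with the converse theorem or the trace formula ([C-K-PS-S], [G-I]).

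Our proof uses no integral representation of (0.1), no period, no Fourier–Jacobi coefficient and no transfer. Its global inputs are the general theory of Eisenstein series, on which [G-R-S1] also relies, and the Jacquet–Shalika estimates for $c(\tau_\nu)$. The main step is local.

THEOREM B. *Let $\pi$ be an irreducible, genuine, unramified, unitary representation of $\widetilde{\mathrm{Sp}}_{2r}$ over a $p$-adic field whose residue field has odd order $q$. If $|a|>q^{1/2}$, then $a/q$ occurs among the $2r$ Satake parameters of $\pi$ at least as often as $a$ does.*

We realize the Satake parameters, multiplied by $q^{1/2}$, as the eigenvalues of a product of two Hecke operators. On a unitary representation neither operator shortens a vector. On a representation without spherical vectors both are involutions. Theorem B follows from these two facts. A pole of (0.1) gives a square-integrable residue on $\widetilde{\mathrm{Sp}}_{2(m+k)}(\mathbb A)$, and Theorem B, applied to one local component, then gives $m\le 2k$.

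In [G-R-S1], Theorem A is deduced from the vanishing of the descents $\sigma_k(\tau)$ for $k<n$, which is Theorem C there. Our argument bypasses this result. Since it is of independent interest, we prove it separately.

THEOREM C. *Let $\tau$ be an irreducible, self-dual, cuspidal representation of $\mathrm{GL}_{2n}(\mathbb A)$. Then $\sigma_k(\tau)=0$ for $0\le k<n$.*

The tower property and the period formula of [G-R-S1] (Theorems B and D there) are neither used nor reproved.

Several ideas below come from earlier work. Reading $L$-functions from constant terms is due to Langlands [L], and passing to a rightmost pole is a familiar device (see [M]). The closest precedent is the work of Kim [K], who excludes poles for linear groups by using the unitarity of local components of residues and results on the unitary dual. Theorem B takes the place of those results. Its statement should also be obtainable from the classification of the spherical unitary dual (see [B-M]) and the Hecke algebra correspondence of Gan and Savin [G-S]. A related bound for linear groups, without multiplicities, is due to Tadić [T, Prop. 3.5]. Our contribution is the direct proof of Theorem B and its use in this problem.

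Within that proof, the relation $A^2=e$ is a parahoric form of a relation in [G-S]. Lemma 2 is the usual argument of Jacquet and Casselman; compare [O-S-T]. In the proof of Theorem C, the reduction to a degenerate principal series is that of [G-R-S3]. We then replace Bruhat theory by a computation with one nilpotent matrix, an elementary case of the relation between Richardson orbits and degenerate Whittaker models ([M-W1], [Go-S]).

Section 1 proves Theorem B, and Section 2 deduces Theorem A. Section 3, which is not needed for Theorem A, proves Theorem C.

## 1. Satake parameters of unitary representations of $\widetilde{\mathrm{Sp}}_{2r}$

1\. *Notation.* In this section $F$ is a $p$-adic field, $p\neq2$, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and Hilbert symbol $(\ ,\ )$. The character $\psi$ is unramified. Let $G=\mathrm{Sp}_{2r}(F)$, with respect to a symplectic basis $\varepsilon_1,\dots,\varepsilon_r,\varepsilon_{-r},\dots,\varepsilon_{-1}$.

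We use the following standard properties of the double cover $\widetilde G$ ([M-V-W, Ch. 2], [St]). It splits uniquely over $K=\mathrm{Sp}_{2r}(\mathfrak o)$, over unipotent radicals and over pro-$p$ subgroups. We regard all of these as subgroups of $\widetilde G$. Two elements of $\widetilde G$ commute if their images in $G$ do.

In the copy of $\mathrm{SL}_2$ acting on $\varepsilon_1,\varepsilon_{-1}$, let $x(a)$ and $y(a)$ be the lifts of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. Put $w(a)=x(a)y(-a^{-1})x(a)$ and $h(a)=w(a)w(-1)$. Then $w(a)^{-1}=w(-a)$, and

$$w(a)y(b)w(a)^{-1}=x(-a^2b),\qquad x(a)=y(a^{-1})w(a)y(a^{-1}),\qquad w(ab)=(a,b)h(a)w(b). \tag{1.1}$$

The Weil factor $\gamma_\psi$ defines a genuine, unramified, Weyl-invariant character $\gamma$ of the inverse image of the diagonal torus. (The opposite convention for $\gamma_\psi$ only replaces $\psi$ by $\psi^{-1}$.) Put

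$$w_0=w(\varpi^{-1}),\qquad w_1=w(-1),\qquad t=w_1w_0,\qquad \zeta=\gamma(t).$$

Then $w_1\in K$, the element $t$ lies over $\mathrm{diag}(\varpi,1,\dots,1,\varpi^{-1})$, and $\zeta^2=\gamma_\psi(\varpi)^2=(-1,\varpi)$.

For unramified characters $\chi_1,\dots,\chi_r$ of $F^*$, let $I=I(\chi_1,\dots,\chi_r)$ be the normalized principal series induced from $\gamma\cdot(\chi_1\otimes\dots\otimes\chi_r)$. Then $\dim I^K=1$. The irreducible subquotient containing a nonzero $K$-fixed vector depends only on the multiset

$$c=\{\chi_1(\varpi)^{\pm1},\dots,\chi_r(\varpi)^{\pm1}\}$$

of its *Satake parameters*, and we denote it by $\pi(c)$. Every irreducible, genuine, unramified representation is of this form.

Let $MU$ be the stabilizer of the line $F\varepsilon_1$, with $M=\mathrm{GL}_1\times\mathrm{Sp}_{2r-2}$, and let $U^-$ be opposite to $U$. The stabilizer in $K$ of the reduction of this line modulo $\mathfrak p$ is

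$$J=U^-(\mathfrak p)M(\mathfrak o)U(\mathfrak o)=U(\mathfrak o)M(\mathfrak o)U^-(\mathfrak p). \tag{1.2}$$

For a compact subgroup $C$, let $e_C$ denote averaging over $C$. Put $e=e_J$.

2\. *Two Hecke operators.* In the Hecke algebra acting on genuine representations, define

$$A=\zeta^{-1}q^{1/2}\,ew_0e,\qquad B=q^{r}\,ew_1e .$$

Let $*$ be the usual conjugate-linear anti-involution, $(ege)^*=eg^{-1}e$. On a unitary representation it gives the adjoint.

LEMMA 1. *We have $A^*=A$, $B^*=B$, and*

$$A^2=e,\qquad B^2=e+(q^{2r}-1)e_K,\qquad BA=\zeta^{-1}q^{r+1/2}\,ete .$$

*Proof.* The element $w_0=w_1^{-1}t$ normalizes $M(\mathfrak o)$ in $\widetilde G$, since $t$ centralizes it and $w_1\in K$. It interchanges $U(\mathfrak o)$ with the subgroup of $U^-(\mathfrak p)$ on which the long root coordinate lies in $\mathfrak p^2$. This subgroup has coset representatives $y(\varpi a)$, $a\in\mathfrak o/\mathfrak p$. So (1.2) gives

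$$ew_0e=q^{-1}\sum_{a\in\mathfrak o/\mathfrak p}y(\varpi a)w_0e . \tag{1.3}$$

Since $w_1y(\varpi a)w_1^{-1}=x(-\varpi a)\in J$, we get $ew_1ew_0e=ete$. This is the formula for $BA$.

For a unit $a$, the elements $h(a)$ and $y(\varpi/a)$ lie in $J$. Hence, by (1.1),

$$e\,x(a/\varpi)\,e=e\,w(a/\varpi)\,e=(a,\varpi)\,ew_0e . \tag{1.4}$$

Taking $a=-1$ gives $ew_0^{-1}e=\zeta^2ew_0e$, so $A^*=A$. By (1.3) and (1.4),

$$A^2=A^*A=\sum_{a\in\mathfrak o/\mathfrak p}e\,x(-a/\varpi)\,e=e+\Big(\sum_{a\in(\mathfrak o/\mathfrak p)^*}(a,\varpi)\Big)ew_0e=e,$$

because $a\mapsto(a,\varpi)$ is the nontrivial quadratic character of $\mathbb F_q^*$.

The algebra of $J$-bi-invariant functions on $K$ acts faithfully on the functions on $K/J$, which is the set of lines in $\mathbb F_q^{2r}$. The orbit $Jw_1J/J$ consists of the $q^{2r-1}$ lines not orthogonal to $\varepsilon_1$. Thus $B$ acts as $q^{1-r}D$, where $D$ is the symmetric $0$–$1$ matrix of the relation "not orthogonal". In particular, $B^*=B$.

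Given two distinct lines, exactly $q^{2r-2}(q-1)$ lines are orthogonal to neither. Hence $D^2=q^{2r-2}\big(\mathrm{Id}+(q-1)\mathbf 1\big)$, where $\mathbf 1$ is the matrix with all entries $1$. Since $\mathbf 1$ represents $\frac{q^{2r}-1}{q-1}e_K$, the formula for $B^2$ follows. □

3\. *The eigenvalues of $BA$.*

LEMMA 2. *The eigenvalues of $BA$ on $I^J$, with algebraic multiplicity, are the $2r$ numbers $q^{1/2}a$, $a\in c$.*

*Proof.* We use the geometric lemma ([B-Z2, Th. 5.2]; see [H-M] for $\widetilde G$). It says that the unnormalized Jacquet module $I_U$ has a filtration with the $2r$ quotients

$$\gamma_\psi|\cdot|^r\chi_i^{\pm1}\otimes I(\chi_1,\dots,\chi_{i-1},\chi_{i+1},\dots,\chi_r).$$

Thus $(I_U)^{M(\mathfrak o)}$ has dimension $2r$, and $t$ acts on it with eigenvalues $\zeta q^{-r}a$, $a\in c$. Also $\dim I^J=2r$, since the Borel subgroup has $2r$ orbits on the lines of $\mathbb F_q^{2r}$.

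For $f\in I^J$ and $j\ge1$, (1.2) gives

$$(ete)^jf=e_{U(\mathfrak o)}t^jf=t^j\,e_{t^{-j}U(\mathfrak o)t^j}f .$$

So the projection $I^J\to(I_U)^{M(\mathfrak o)}$ carries $ete$ to $t$. Its kernel is killed by a power of $ete$, because the groups $t^{-j}U(\mathfrak o)t^j$ exhaust $U$. But $ete$ is invertible on $I^J$, by Lemma 1. The projection is therefore injective, hence bijective. Now apply the formula for $BA$. □

4\. *Proof of Theorem* B. Write $\pi=\pi(c)=I_2/I_1$, with $I_1\subset I_2\subset I$, and put $V=I_1\oplus I/I_2$. Taking invariants under a compact open subgroup is exact. So $V^K=0$, and the eigenvalues in Lemma 2 are those on $\pi^J$ together with those on $V^J$.

For $\xi\in\pi^J$, Lemma 1 and unitarity give

$$\|BA\xi\|^2=\|A\xi\|^2+(q^{2r}-1)\|e_KA\xi\|^2\ \ge\ \|A\xi\|^2=\|\xi\|^2 .$$

Thus $BA$ has no eigenvalue of absolute value less than $1$ on $\pi^J$.

On $V^J$ we have $e_K=0$, so $A^2=B^2=1$ and $(BA)^{-1}=A(BA)A^{-1}$. Thus the multiset of eigenvalues of $BA$ on $V^J$ is stable under inversion.

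Suppose that $|a|>q^{1/2}$ and that $a$ occurs $\mu$ times in $c$. Then so does $a^{-1}$, and $q^{1/2}a^{-1}$ is an eigenvalue of multiplicity $\mu$ on $I^J$. Its absolute value is less than $1$, so it has multiplicity $\mu$ on $V^J$. The same is then true of its inverse $q^{1/2}(a/q)$. By Lemma 2, $a/q$ occurs at least $\mu$ times in $c$. □

## 2. Poles of $L^S_\psi(\sigma\otimes\tau,s)$

1\. *The Eisenstein series.* We return to the global notation. Let $r=m+k$, and let $P$ be the standard parabolic subgroup of $\mathrm{Sp}_{2r}$ with Levi part $\mathrm{GL}_m\times\mathrm{Sp}_{2k}$. Consider the normalized induced representation

$$\mathrm{Ind}_{\widetilde P(\mathbb A)}^{\widetilde{\mathrm{Sp}}_{2r}(\mathbb A)}\big(\gamma_\psi\,\tau|\det|^s\otimes\sigma\big).$$

Let $f_s$ be a $K$-finite section whose restriction to the standard maximal compact subgroup $K$ is independent of $s$. Let $E(f_s)$ be its Eisenstein series, and let $M(s)=\otimes M_\nu(s)$ be the standard intertwining operator. We use the following general facts. The book [M-W2] includes metaplectic covers.

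(a) $E(f_s)$ and $M(s)f_s$ continue meromorphically to $\mathbb C$, and the leading Laurent coefficient of $E(f_s)$ at any point is an automorphic form. The constant term of $E(f_s)$ along $P$ is $f_s+M(s)f_s$, where $M(s)f_s$ is induced from $\gamma_\psi\,\widehat\tau|\det|^{-s}\otimes\sigma$. The constant terms along the other proper standard parabolic subgroups vanish [M-W2, II.1.7, IV.1.8–9].

(b) An automorphic form is square-integrable if the real parts of all its cuspidal exponents are strictly negative combinations of the relevant simple roots [M-W2, I.4.11].

(c) Each $M_\nu(s)$ continues meromorphically. At an archimedean place it does so as a family of continuous operators on smooth vectors ([Li], [W, Ch. 10]).

(d) (The Gindikin–Karpelevich formula; [Ga], [Sz].) For $\mathrm{Re}(s)$ large, (0.1) converges absolutely, and $\otimes_{\nu\notin S}M_\nu(s)$ takes the normalized spherical vector to $\kappa(s)$ times the normalized spherical vector, where

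$$\kappa(s)=\frac{L^S_\psi(\sigma\otimes\tau,s)\,L^S(\tau,\mathrm{Sym}^2,2s)}{L^S_\psi(\sigma\otimes\tau,s+1)\,L^S(\tau,\mathrm{Sym}^2,2s+1)} . \tag{2.1}$$

We also use two estimates of Jacquet and Shalika [J-S, Cor. 2.5; Th. 5.3 and its proof]. With $p_{\nu,j}=\sum_{b\in c(\tau_\nu)}b^j$, they are

$$q_\nu^{-1/2}<|b|<q_\nu^{1/2}\qquad\text{for } b\in c(\tau_\nu), \tag{2.2}$$

$$\sum_{\nu\notin S}\sum_{j\ge1}j^{-1}|p_{\nu,j}|^2q_\nu^{-jy}<\infty\qquad\text{for } y>1. \tag{2.3}$$

LEMMA 3. *Assume that $E(f_s)$ has a pole at $s_0$, with $\mathrm{Re}(s_0)>0$, and let $\varphi$ be its leading Laurent coefficient there. Let $\nu\notin S$ be a place at which $f_s$ is $K_\nu$-invariant. Then the representation of $\widetilde{\mathrm{Sp}}_{2r}(F_\nu)$ generated by $\varphi$ is unitary and isomorphic to $\pi(c)$, where*

$$c=q_\nu^{s_0}c(\tau_\nu)^{-1}\ \sqcup\ c(\sigma_\nu)\ \sqcup\ q_\nu^{-s_0}c(\tau_\nu). \tag{2.4}$$

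*Proof.* Since $f_s$ is entire, only $M(s)f_s$ contributes to the constant term of $\varphi$. The real part of its exponent is $|\det|^{-\mathrm{Re}(s_0)}$. By (a) and (b), $\varphi$ is square-integrable, so the local representation $V$ which it generates is unitary.

The spherical Hecke algebra at $\nu$ acts on $E(f_s)$ by the same scalars as on $f_s$. Hence it acts on $\varphi$ as on the spherical vector of $\pi(c)$, and $V^{K_\nu}=\mathbb C\varphi$. A proper subrepresentation of $V$ therefore has no nonzero $K_\nu$-fixed vector. It is then orthogonal to $\varphi$ and all its translates, and so is zero. Thus $V$ is irreducible, and its Hecke eigenvalues identify it with $\pi(c)$. □

2\. *From a pole of the $L$-function to a pole of the Eisenstein series.* Write $L(s)=L^S_\psi(\sigma\otimes\tau,s)$.

LEMMA 4. *$L(s)$ continues meromorphically to $\mathrm{Re}(s)>3/4$. If it has a pole at a point $s_0$ of this half-plane and is holomorphic at $s_0+1$, then $E(f_s)$ has a pole at $s_0$, for some $f_s$ which is spherical outside $S$.*

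*Proof.* We have

$$\log L^S(\tau,\mathrm{Sym}^2,z)=\sum_{\nu\notin S}\sum_{j\ge1}\frac{p_{\nu,j}^2+p_{\nu,2j}}{2j}\,q_\nu^{-jz},$$

and $2|p_{\nu,2j}|\,q_\nu^{-3jy/2}\le|p_{\nu,2j}|^2q_\nu^{-2jy}+q_\nu^{-jy}$. By (2.3), the series converges absolutely for $\mathrm{Re}(z)>3/2$. So both symmetric square factors in (2.1) are holomorphic and nonzero for $\mathrm{Re}(s)>3/4$.

Fix any $s_0$, and let $\nu\in S$. For a smooth section with compact support modulo $\widetilde P(F_\nu)$ in the open Bruhat cell, the integral defining $M_\nu(s)f_{\nu,s}(1)$ is over a compact set. It is entire, and the section can be chosen to make it nonzero at $s_0$. By (c) and the density of $K_\nu$-finite vectors, there is also a $K_\nu$-finite section such that $M_\nu(s)f_{\nu,s}$ has no zero at $s_0$ (it may have a pole).

Let $f_s$ be the tensor product of these sections with the spherical ones outside $S$. Then $M(s)f_s$ is $\kappa(s)$ times a meromorphic vector with no zero at $s_0$. By (a), $\kappa$ is meromorphic. Hence $L(s)/L(s+1)$ is meromorphic for $\mathrm{Re}(s)>3/4$, and so is $L(s)$, by moving left from the domain of convergence in steps of $1$.

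If $L$ has a pole at $s_0$ and none at $s_0+1$, then $\kappa$ has a pole at $s_0$. So does the constant term $f_s+M(s)f_s$, and therefore so does $E(f_s)$. □

3\. *Proof of Theorem* A. Suppose that $L$ has a pole at $s_1$, with $\mathrm{Re}(s_1)\ge1$. Let $s_0$ be the last pole in the sequence $s_1,s_1+1,s_1+2,\dots$, and put $x=\mathrm{Re}(s_0)\ge1$. Fix $\nu\notin S$ and write $q=q_\nu$. By Lemmas 4 and 3, the multiset $c$ in (2.4) belongs to a unitary representation.

By (2.2), the $m$ elements of $q^{s_0}c(\tau_\nu)^{-1}$ have absolute value greater than $q^{x-1/2}\ge q^{1/2}$. By Theorem B, $c$ contains the multiset $q^{s_0-1}c(\tau_\nu)^{-1}$. The elements of this multiset have absolute value strictly between $q^{x-3/2}$ and $q^{x-1/2}$.

In absolute value, the first part of (2.4) lies above $q^{x-1/2}$, and the third lies below $q^{1/2-x}\le q^{x-3/2}$. Hence, as multisets,

$$q^{s_0-1}c(\tau_\nu)^{-1}\subset c(\sigma_\nu). \tag{2.5}$$

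Counting elements gives $m\le2k$. This proves Theorem A. □

*Remark.* Suppose that $m=2k$ and that $L$ has a pole at $s_1=1$. Then (2.5) is an equality. Comparing the absolute values of the products of its two sides gives $s_0=1$. Thus $c(\sigma_\nu)=c(\tau_\nu)$ for every $\nu\notin S$; that is, $\tau$ is a weak $\psi$-lift of $\sigma$.

## 3. Vanishing of $\sigma_k(\tau)$ for $k<n$

1\. *The coefficients.* Let $G=\mathrm{Sp}_{4n}=\mathrm{Sp}(W)$, with form $\langle\ ,\ \rangle$ and Lie algebra $\mathfrak g$. Let $V_i$ be the span of $\varepsilon_1,\dots,\varepsilon_i$. Fix $0\le k<n$, and put $\ell=2n-k>n$. Define

$$N=\{u\in G:\ (u-1)V_i\subset V_{i-1}\ \text{ for } i\le\ell,\quad (u-1)V_\ell^\perp\subset V_{\ell-1}\}.$$

This is the group $N^{(k)}$ of [G-R-S1]. Its Lie algebra $\mathfrak n$ is defined by the same conditions, with $X\in\mathfrak g$ in place of $u-1$. For $\beta_1,\dots,\beta_\ell\in F^*$, put

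$$\lambda(X)=\sum_{i<\ell}\beta_iX_{i,i+1}+\beta_\ell X_{\ell,-\ell},\qquad \chi(\exp X)=\psi(\lambda(X))\qquad(X\in\mathfrak n).$$

Then $\chi$ is a character of $N$.

Let $\tau$ be as in Theorem C. Let $\varphi$ be the residue at $s=1/2$ of an Eisenstein series on $G(\mathbb A)$ induced from $\tau|\det|^s$ on the Siegel parabolic subgroup. This is the point $s=1$ in the normalization of [G-R-S1], and the pole is at most simple [M-W2, IV.1.11].

Up to complex conjugation, $\sigma_k(\tau)$ is spanned by the Fourier–Jacobi coefficients of these residues [G-R-S1, (2.13)]. Such a coefficient is the integral of a right translate of $\varphi$ over a unipotent group containing $N$ as a normal subgroup, against the product of a theta function and a character. That product transforms under $N(\mathbb A)$ by a character $\chi$ as above. Integrating first over $N$, we see that it suffices to prove

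$$\int_{N(F)\backslash N(\mathbb A)}\varphi(ug)\chi(u)\,du=0\qquad\text{for all } g\in G(\mathbb A). \tag{3.1}$$

2\. *Two local lemmas.* In this subsection $F$ is $p$-adic. Let $Q$ be any parabolic subgroup of $G$ with Levi part $(\mathrm{GL}_2)^n$, and let $\mathfrak q$ be its Lie algebra. It stabilizes a self-dual flag in $W$ with $2n$ steps. So every $Y$ in the nilradical of $\mathfrak q$ satisfies $Y^{2n}=0$.

LEMMA 5. *$\lambda$ is not identically zero on $\mathfrak n\cap\mathfrak q$.*

*Proof.* Otherwise $\lambda$ extends to a linear form on $\mathfrak g$ which vanishes on $\mathfrak q$. Write this form as $X\mapsto\frac12\mathrm{tr}(XY)$, with $Y\in\mathfrak g$. Then $Y$ lies in $\mathfrak q^\perp$, the nilradical, so $Y^{2n}=0$.

For $v,w\in W$, define $X_{v,w}\in\mathfrak g$ by $X_{v,w}z=\langle w,z\rangle v+\langle v,z\rangle w$. Then $\frac12\mathrm{tr}(X_{v,w}Y)=\langle w,Yv\rangle$, which is symmetric in $v$ and $w$.

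If $i<\ell$ and $w\in V_i^\perp$, then $X_{\varepsilon_i,w}\in\mathfrak n$ and $\lambda(X_{\varepsilon_i,w})=\beta_i\langle w,\varepsilon_{i+1}\rangle$. Also $X_{\varepsilon_\ell,\varepsilon_\ell}\in\mathfrak n$, and $\lambda$ is nonzero on it. Hence

$$Y\varepsilon_i\in\beta_i\varepsilon_{i+1}+V_i\quad(i<\ell),\qquad \langle\varepsilon_\ell,Y\varepsilon_\ell\rangle\ne0 .$$

So $z=Y^{\ell-1}\varepsilon_1$ lies in $\alpha\varepsilon_\ell+V_{\ell-1}$ with $\alpha\ne0$, and $\langle V_\ell,YV_{\ell-1}\rangle=0$. By symmetry,

$$\pm\langle\varepsilon_1,Y^{2\ell-1}\varepsilon_1\rangle=\langle z,Yz\rangle=\alpha^2\langle\varepsilon_\ell,Y\varepsilon_\ell\rangle\neq0 .$$

Since $2\ell-1>2n$, this contradicts $Y^{2n}=0$. □

For a vector $f$ in a smooth representation of $G(F)$, and a compact open subgroup $C\subset N(F)$, put $f_C=\int_C\chi(u)\,u\cdot f\,du$, where $C$ has volume $1$. The next argument is a simple case of localization [B-Z1, §6].

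LEMMA 6. *Let $\mu_1,\dots,\mu_n$ be characters of $F^*$. For every vector $f$ in a subquotient of $\mathrm{Ind}_Q^G(\mu_1\circ\det\otimes\dots\otimes\mu_n\circ\det)$, there is a $C$ with $f_C=0$.*

*Proof.* It suffices to treat a nonzero $f$ in the induced representation. For $x=Qg$, put $\mathfrak n_x=\mathfrak n\cap g^{-1}\mathfrak qg$ and $d(x)=\dim\mathfrak n_x$. The function $d$ is $N$-invariant. The space $\mathfrak n_x$ is the kernel of a linear map $\mathfrak n\to\mathfrak g/\mathfrak q$ which depends continuously on $g$. So $d$ is upper semicontinuous, and $\mathfrak n_x$ varies continuously on each level set of $d$.

Let $d_0$ be the maximum of $d$ on $\mathrm{supp}f\subset Q\backslash G$, and let $\Omega\subset\mathrm{supp}f$ be the compact set where it is attained. Fix $a$ with $\psi(a)\neq1$. Apply Lemma 5 to the conjugates of $Q$. By continuity and compactness, we can choose $X_x\in\mathfrak n_x$ with $\lambda(X_x)=a$, for $x\in\Omega$, all in one bounded set. Take $C$ containing every $\exp X_x$.

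For $u\in C$ we have $f_C(gu)=\chi(u)^{-1}f_C(g)$. For $x=Qg\in\Omega$ we also have $f_C(g\exp X_x)=f_C(g)$, because $g(\exp X_x)g^{-1}$ is a unipotent element of $Q$. Hence $f_C$ vanishes on $\Omega C$. Since $\mathrm{supp}f_C\subset(\mathrm{supp}f)C$, it follows that $d<d_0$ on $\mathrm{supp}f_C$.

Repeat the argument with $f_C$ and a group $C'\supset C$, noting that $(f_C)_{C'}=f_{C'}$. After finitely many steps we reach zero. □

3\. *Proof of Theorem* C. Let $F$ be global again, and assume that $\varphi\ne0$. The central character of $\tau$ has order at most two, so it is trivial at infinitely many places. Choose such a finite place $\nu$ at which all data are unramified. Then $c(\tau_\nu)$ is stable under inversion, has $2n$ elements, and has product $1$. Hence

$$c(\tau_\nu)=\{b_1^{\pm1},\dots,b_n^{\pm1}\}.$$

Let $\mu_i$ be the unramified character with $\mu_i(\varpi)=b_i$.

The proof of Lemma 3 applies without change to the linear group $G$. It shows that $\varphi$ generates under $G(F_\nu)$ the irreducible unramified representation attached to the torus character $\bigotimes_i(\mu_i^{-1}|\cdot|^{1/2}\otimes\mu_i|\cdot|^{1/2})$. This character is Weyl conjugate to $\bigotimes_i(\mu_i|\cdot|^{-1/2}\otimes\mu_i|\cdot|^{1/2})$. The principal series of the latter contains the induced representation of Lemma 6, which in turn contains the spherical vector. So Lemma 6 applies to every $G(F_\nu)$-translate of $\varphi$.

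Write $g=g'g_\nu$, where $g'$ has trivial component at $\nu$, and let $\xi=g_\nu\cdot\varphi$. Choose $C$ with $\xi_C=0$. Since $g'$ commutes with $C$, the integral in (3.1) equals

$$\int_{N(F)\backslash N(\mathbb A)}\xi_C(ug')\chi(u)\,du=0 .$$

This proves Theorem C. □
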